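\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Toric spectral densities by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burns, Guillemin and Uribe showed that the measures $|s_k|^2\nu$ attached to the monomial sections of $L^N$ on a toric manifold have an expansion in powers of $1/N$, valid up to the boundary of the moment polytope, whose coefficients are differential operators. We give a short proof. The Fourier transform of such a measure is a quotient of two explicit integrals over a vector space. After rescaling, this quotient is regular in $h=N^{-1/2}$ at $h=0$, and the expansion is its Taylor series. The argument makes no distinction between interior and boundary points and uses no localization, integration by parts or recursion. It also gives a closed formula for the operators and a uniform expansion of the norms of the monomials.
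\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:1}

A basic question of spectral theory asks how the mass of an eigenstate is distributed in the classical limit. In K\"ahler geometry the states are the holomorphic sections $s$ of a high power, $L^N$, of a positive line bundle $L\to X$, and the mass is the measure $\inner{s}{s}\,\nu$, with $\nu$ the Liouville measure. One can follow a single sequence of states, or one can add up the masses of an orthonormal basis to form the spectral measure $\mu_N$. For a non-singular toric variety with its canonical metric, Burns, Guillemin and Uribe \cite{BGU} answered both versions of the question to all orders in $1/N$. This note gives a simpler proof of their main theorem.

To state it, let $X$ have complex dimension $n$, let $\Phi:X\to\Delta$ be the moment map onto the moment polytope, and let $\ell_1,\ldots,\ell_d$ be the lattice distances to the facets of $\Delta$. For $x,y\in\Delta$ put
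\begin{equation}
\label{eq:kernel}
K_N(x,y)=\frac{1}{c_N(x)}\prod_{j=1}^d \ell_j(y)^{N\ell_j(x)}\,e^{-N\ell_j(y)},
\end{equation}
where $0^0=1$ and $c_N(x)$ makes $K_N(x,y)\,dy$ a probability measure on $\Delta$. Each lattice point $k$ of $N\Delta$ labels a section $s_k$ of $L^N$ of weight $k$ and unit norm, and
\begin{equation}
\label{eq:push}
\Phi_*\bigl(\inner{s_k}{s_k}\,\nu\bigr)=K_N(k/N,y)\,dy .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BGU}}]
\label{th:main}
There are differential operators $P_l(x,D):C^\infty(\Delta)\to C^\infty(\Delta)$ of order $2l$, with $P_0=I$, such that for every $f\in C^\infty(\Delta)$ and every $m\geq1$
\begin{equation}
\label{eq:main}
\int_\Delta K_N(x,y)f(y)\,dy=\sum_{l=0}^{m-1}N^{-l}\,P_l(x,D)f(x)+O(N^{-m})
\end{equation}
as $N\to\infty$, uniformly for $x$ in the closed polytope $\Delta$.
\end{theorem}

In view of (\ref{eq:push}), the second theorem of \cite{BGU} is the case $x=k$ of the first.

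\begin{theorem}
\label{th:ray}
If $k$ is a lattice point of $\Delta$, possibly on the boundary, and $f\in C^\infty(\Delta)$, then
\[
\int_X\Phi^*f\;\inner{s_{Nk}}{s_{Nk}}\,\nu\ \sim\ \sum_{l=0}^\infty N^{-l}\,(P_lf)(k).
\]
\end{theorem}

The difficulty in Theorem~\ref{th:main} lies at the boundary. The peak of $K_N(x,\cdot)$ has width $N^{-1/2}$ when $x$ is an interior point, but width $N^{-1}$ in the directions normal to a face containing $x$. The proof in \cite{BGU} finds the maximum of the phase face by face, localizes to charts at the vertices, and then repeatedly integrates by parts along vector fields tangent to the facets. Sena-Dias \cite{SD} and Pokorny and Singer \cite{PS} adapted this method to other toric metrics. A second route, through the Mellin transform and stability functions, is taken in \cite{GW} and \cite{BGW}.

We avoid the boundary by taking a Fourier transform. The polytope is a slice of the orthant $\RR^d_+$, and $K_N(x,\cdot)$ is proportional to the restriction to this slice of a product of gamma densities. The Fourier transform turns restriction to a slice into integration over the orthogonal subspace. That subspace has no boundary, and the integrand on it tends to a Gaussian which is non-degenerate for \emph{every} $x\in\Delta$, because $X$ is non-singular. The tools needed are Euler's gamma integral, Fourier inversion, dominated convergence and Taylor's formula.

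Two ingredients are borrowed. The gamma densities on $\RR^d_+$, and the generating function of their moments, appear in the work of Guillemin and Wang \cite{GW} on Bargmann space. The computation of a conditional law by partial Fourier inversion goes back to Bartlett \cite{Ba}. It is a standard tool for conditional limit theorems \cite{Ho}, and the same idea underlies the volume estimates for polytopes in \cite{BH}. What is added here is the observation that together they prove Theorem~\ref{th:main} directly.

In \S\ref{sec:2} we describe $\Delta$ as a slice and record the one consequence of non-singularity that we use. The Fourier transform of $K_N$ is computed in \S\ref{sec:3}, and Theorem~\ref{th:main} is read off from it in \S\ref{sec:4}. The remaining sections are not part of the proof: \S\ref{sec:5} deduces the expansion of $\mu_N$, and \S\ref{sec:6} treats the constants $c_N(x)$ and compares our argument with earlier ones.

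\section{Toric varieties}
\label{sec:2}

We use the usual presentation of $X$ as a reduced space (see \cite{Gu}). Let $G\subset(S^1)^d$ be a subtorus of dimension $r=d-n$, let $\fg\subset\RR^d$ be its Lie algebra, and let $V=\fg^\perp$. A weight $\alpha$ of $G$ determines a translate of $V$,
\[
A=\{y\in\RR^d\;;\;y\cdot\eta=\alpha(\eta)\ \text{ for all }\eta\in\fg\}.
\]
The moment polytope is the compact $n$-dimensional set
\begin{equation}
\label{eq:slice}
\Delta=A\cap\RR^d_+,\qquad\text{with}\quad \ell_j(y)=y_j .
\end{equation}
The group $G$ acts freely on $Z=\{z\in\CC^d\;;\;(|z_1|^2,\ldots,|z_d|^2)\in\Delta\}$, the variety is $X=Z/G$, and $\Phi$ is given by $y_j=|z_j|^2$. Elements of $C^\infty(\Delta)$ are restrictions of smooth functions on $\RR^d$. We give $\fg$, $V$ and $A$ their Euclidean measures; the measure $K_N(x,y)\,dy$ does not depend on this normalization.

The holomorphic sections of $L^N$ have as an orthogonal basis the monomials $z^k$, $k\in\ZZ^d\cap N\Delta$. In the canonical metric the squared length of $z^k$ at a point of $Z$ is $|z^k|^2e^{-N|z|^2}=\prod y_j^{k_j}e^{-Ny_j}$. Since $\Phi_*\nu$ is a constant multiple of $dy$, normalizing $z^k$ gives (\ref{eq:push}).

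\begin{lemma}
\label{lem:free}
There is an $\varepsilon>0$ with the following property: for all $x\in\Delta$ and $\eta\in\fg$, some index $j$ satisfies both $x_j\geq\varepsilon$ and $|\eta_j|\geq\varepsilon|\eta|$.
\end{lemma}

\begin{proof}
We may take $|\eta|=1$. If $x_j\eta_j=0$ for all $j$, the one-parameter subgroup generated by $\eta$ fixes $(\sqrt{x_1},\ldots,\sqrt{x_d})\in Z$, contrary to freeness. So the continuous function $\max_j\min(x_j,|\eta_j|)$ is positive on the compact set $\Delta\times\{|\eta|=1\}$. Let $\varepsilon$ be its minimum.
\end{proof}

In particular the quadratic form $B_x(\xi)=\sum x_j\xi_j^2$ is positive definite on $\fg$ for every $x\in\Delta$.

\section{The Fourier transform of the kernel}
\label{sec:3}

For $x\in\Delta$ and $N\geq1$ consider the product of gamma densities
\begin{equation}
\label{eq:gamma}
p(y)=\prod_{j=1}^d\frac{N\,(Ny_j)^{Nx_j}\,e^{-Ny_j}}{\Gamma(Nx_j+1)},\qquad y\in\RR^d_+,
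\end{equation}
extended by zero to $\RR^d$. By (\ref{eq:kernel}) and (\ref{eq:slice}), $K_N(x,y)=p(y)/\int_\Delta p$ on $\Delta$. With $h=N^{-1/2}$, Euler's integral gives
\begin{equation}
\label{eq:F1}
F(h,x,\xi):=\int_{\RR^d}p(y)\,e^{i\xi\cdot(y-x)/h}\,dy
=\prod_{j=1}^d\frac{e^{-ix_j\xi_j/h}}{(1-ih\xi_j)^{1+x_j/h^2}} .
\end{equation}
Since $-w-\log(1-w)=w^2\int_0^1t\,(1-tw)^{-1}dt$ for imaginary $w$, this can be written as
\begin{equation}
\label{eq:F2}
F(h,x,\xi)=\prod_{j=1}^d\frac{1}{1-ih\xi_j}\,
\exp\Bigl(-x_j\xi_j^2\int_0^1\frac{t\,dt}{1-ith\xi_j}\Bigr).
\end{equation}
We take (\ref{eq:F2}) as the definition of $F$ for all real $h$. It is a smooth function, and
\begin{equation}
\label{eq:even}
F(-h,x,-\xi)=F(h,x,\xi),\qquad F(0,x,\xi)=e^{-B_x(\xi)/2}.
\end{equation}
Now set
\begin{equation}
\label{eq:J}
J(h,x,\xi)=\int_{\fg}F(h,x,\xi+\eta)\,d\eta,\qquad
\chi(h,x,\xi)=\frac{J(h,x,\xi)}{J(h,x,0)} .
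\end{equation}

\begin{lemma}
\label{lem:smooth}
For each $q\geq0$ there is an $h_0\in(0,1]$ such that, on $[-h_0,h_0]\times\Delta\times\RR^d$, the integral $J$ converges absolutely, $J(h,x,0)\neq0$, and $J$ and $\chi$ have jointly continuous derivatives in $(h,\xi)$ up to order $q$.
\end{lemma}

\begin{proof}
The only denominators that arise on differentiating (\ref{eq:F2}) are powers of $1-ith\xi_j$, $0\leq t\leq 1$, and these have modulus at least one. Hence, for $|h|\leq1$ and $x\in\Delta$, the derivatives of $F$ of order at most $q$ are bounded by $C(1+|\xi|)^a|F|$, with $C$ and $a$ independent of $(h,x,\xi)$.

Fix $M$ with $2M>a+r$. Each of the $d$ factors of $F$ has modulus at most one. So if $x_j\geq\varepsilon$ and $0<h^2\leq\varepsilon/(2M)$, Bernoulli's inequality gives
\[
|F(h,x,\xi)|\leq(1+h^2\xi_j^2)^{-\varepsilon/(2h^2)}
\leq\Bigl(1+\frac{\varepsilon\,\xi_j^2}{2M}\Bigr)^{-M},
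\]
and the final bound persists at $h=0$ by continuity. Apply it at the point $\xi+\eta$, with the index $j$ supplied by Lemma~\ref{lem:free}. For $\xi$ in a bounded set, the integrand of $J$ and its derivatives of order at most $q$ are then $O((1+|\eta|)^{a-2M})$, uniformly in $h$ and $x$. This is integrable over $\fg$, so we may differentiate under the integral sign, and the derivatives are continuous. Finally $J(0,x,0)>0$ by (\ref{eq:even}), so by compactness $J(h,x,0)\neq0$ on $\Delta$ for small $h$.
\end{proof}

\begin{lemma}
\label{lem:inversion}
For $h=N^{-1/2}\leq h_0$, $x\in\Delta$ and $\xi\in\RR^d$,
\begin{equation}
\label{eq:chi}
\int_\Delta K_N(x,y)\,e^{i\xi\cdot(y-x)/h}\,dy=\chi(h,x,\xi).
\end{equation}
\end{lemma}

\begin{proof}
Define an integrable function of $w\in\fg$ by
\[
u(w)=\int_Vp(x+w+v)\,e^{i\xi\cdot(w+v)/h}\,dv .
\]
The density $p$ is $O(e^{-|y|/2})$, and it is continuous off the coordinate hyperplanes, which meet $A=x+V$ in a null set. So $u$ is continuous at $0$, by dominated convergence. Since $\fg\perp V$, Fubini's theorem gives
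\[
\int_\fg u(w)\,e^{i\eta\cdot w/h}\,dw=F(h,x,\xi+\eta),\qquad\eta\in\fg,
\]
which is integrable in $\eta$ by Lemma~\ref{lem:smooth}. Fourier inversion at $w=0$ therefore yields
\begin{equation}
\label{eq:inversion}
\int_\Delta p(y)\,e^{i\xi\cdot(y-x)/h}\,dy=u(0)=(2\pi h)^{-r}J(h,x,\xi).
\end{equation}
Divide this identity by its value at $\xi=0$.
\end{proof}

\section{Asymptotics}
\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (\ref{eq:even}) and the substitution $\eta\mapsto-\eta$, the function $\chi$ is even in $(h,\xi)$. Its Taylor series at $(h,\xi)=(0,0)$ thus has the form $\sum_lT_l(h,x,\xi)$, where $T_l$ is a homogeneous polynomial of degree $2l$ in $(h,\xi)$. Define
\[
P_l(x,\xi)=T_l(1,x,\xi).
\]

Fix $m$, and take $q=2m$ in Lemma~\ref{lem:smooth}. For $h=N^{-1/2}\leq h_0$ we have
\[
\Bigl|\chi(h,x,\xi)-\sum_{l<m}T_l(h,x,\xi)\Bigr|\leq C\,(h+|\xi|)^{2m}
\]
for all $x\in\Delta$ and all $\xi\in\RR^d$. Indeed, for $|\xi|\leq1$ this is Taylor's formula, and for $|\xi|\geq1$ it holds because $|\chi|\leq1$ by (\ref{eq:chi}) and the sum is a polynomial of degree less than $2m$ with bounded coefficients. Replacing $\xi$ by $h\xi$ and using (\ref{eq:chi}), we get
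\begin{equation}
\label{eq:symbol}
\Bigl|\int_\Delta K_N(x,y)\,e^{i\xi\cdot(y-x)}\,dy-\sum_{l<m}N^{-l}P_l(x,\xi)\Bigr|
\leq C\,N^{-m}(1+|\xi|)^{2m}.
\end{equation}
Extend $f$ to an element of $C_0^\infty(\RR^d)$ and write $f(y)=\int\hat f(\xi)e^{i\xi\cdot y}d\xi$, with $\hat f$ rapidly decreasing. Integrating the difference in (\ref{eq:symbol}) against $\hat f(\xi)e^{i\xi\cdot x}\,d\xi$ gives (\ref{eq:main}), with $D=-i\partial$.

It remains to read off the properties of the $P_l$. First, $P_0=\chi(0,x,0)=1$. Next, $\chi$ is unchanged when $\xi$ is translated by an element of $\fg$, and hence so is $P_l$. Thus $P_l(x,D)$ differentiates only along $V$, that is, tangentially to $\Delta$. Its coefficients are smooth: by (\ref{eq:F2}), every derivative of $J$ at $(h,\xi)=(0,0)$ is the integral over $\fg$ of a polynomial in $(x,\eta)$ times $e^{-B_x(\eta)/2}$, and $B_x$ is positive definite on $\fg$ for $x$ in a neighborhood of $\Delta$. Finally, completing the square gives
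\[
\chi(0,x,\xi)=e^{-Q_x(\xi)/2},\qquad Q_x(\xi)=\min_{\eta\in\fg}B_x(\xi+\eta).
\]
The part of $P_l$ of degree $2l$ is therefore $T_l(0,x,\xi)=(-Q_x(\xi)/2)^l/l!$. This is non-zero when $x$ is an interior point and $\xi\notin\fg$, so the order of $P_l$ is exactly $2l$.
\end{proof}

\begin{remark}
The proof gives the full symbols in closed form:
\begin{equation}
\label{eq:closed}
P_l(x,\xi)=\frac{1}{(2l)!}\,\frac{d^{2l}}{dh^{2l}}\bigg|_{h=0}\,
\frac{J(h,x,h\xi)}{J(h,x,0)} .
\end{equation}
Let $\delta(x)$ be the determinant of $B_x$ in an orthonormal basis of $\fg$. The moments of a centered Gaussian are polynomials in its covariance, so each coefficient of $P_l$ is a polynomial in $x$ divided by a power of $\delta(x)$.
\end{remark}

\begin{remark}
The error in (\ref{eq:main}) is at most $CN^{-m}\|f\|_{C^{2m}(\Delta)}$. To see this, note that by linearity (\ref{eq:main}) holds uniformly on bounded sets of polynomials of degree at most $2m$. Applied to $y\mapsto|y-x|^{2m}$ it gives $\int K_N(x,y)|y-x|^{2m}dy=O(N^{-m})$. Now apply it to the Taylor polynomial of $f$ at $x$ of degree $2m-1$, which differs from $f$ by at most $C\|f\|_{C^{2m}(\Delta)}|y-x|^{2m}$.
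\end{remark}

\section{Riemann sums}
\label{sec:5}

The passage from Theorem~\ref{th:main} to the spectral measure $\mu_N=\sum_k\inner{s_k}{s_k}\,\nu$ is the same as in \cite{BGU}. Let $\lambda$ be the Lebesgue measure on $A$ for which $A\cap\ZZ^d$ has covolume one. For small $t\in\RR^d$ let $\Delta_t=\{y\in A\;;\;y_j\geq-t_j\text{ for all }j\}$, and let $\tau(s)=\prod_js_j/(1-e^{-s_j})$. The Euler--Maclaurin formula of Guillemin and Sternberg \cite{GS} states that, for a Delzant lattice polytope $\Delta$ and $g\in C_0^\infty(A)$,
\begin{equation}
\label{eq:EM}
\frac{1}{N^n}\sum_{k\in\ZZ^d\cap N\Delta}g\Bigl(\frac kN\Bigr)\ \sim\
\tau\Bigl(\frac1N\frac{\partial}{\partial t}\Bigr)\int_{\Delta_t}g\,d\lambda\;\bigg|_{t=0}.
\end{equation}
Sum (\ref{eq:main}) over the $O(N^n)$ points $x=k/N$. By uniformity the total error is $O(N^{n-m})$. Using (\ref{eq:push}), and applying (\ref{eq:EM}) to a smooth extension of each $P_lf$, we obtain
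\begin{equation}
\frac1{N^n}\int_X\Phi^*f\,d\mu_N\ \sim\
\sum_{l=0}^\infty N^{-l}\,\tau\Bigl(\frac1N\frac{\partial}{\partial t}\Bigr)
\int_{\Delta_t}P_lf\,d\lambda\;\bigg|_{t=0}.
\end{equation}

\section{The Shiffman--Tate--Zelditch estimates and other earlier work}
\label{sec:6}

Shiffman, Tate and Zelditch \cite{STZ} found the pointwise asymptotics of $\inner{s_k}{s_k}$, for metrics induced by projective embeddings, when $k/N$ tends to a point of a given face. Song and Zelditch \cite{SZ} studied the transition between faces for general toric metrics, by matching stationary phase with a Bargmann--Fock model near the boundary. For the canonical metric one formula covers all these regimes, and it is the case $\xi=0$ of (\ref{eq:inversion}).

\begin{theorem}
\label{th:norm}
There are functions $b_l\in C^\infty(\Delta)$, with $b_0=\delta^{-1/2}$, such that for every $m\geq1$, uniformly in $x\in\Delta$,
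\[
c_N(x)=\Bigl(\frac{N}{2\pi}\Bigr)^{r/2}\,
\Bigl(\prod_{j=1}^d\frac{\Gamma(Nx_j+1)}{N^{Nx_j+1}}\Bigr)
\Bigl(\sum_{l<m}b_l(x)N^{-l}+O(N^{-m})\Bigr).
\]
\end{theorem}

\begin{proof}
By (\ref{eq:gamma}) and (\ref{eq:inversion}), the quotient of $c_N(x)$ by the product above is $(2\pi h)^{-r}J(h,x,0)$. The function $J(h,x,0)$ is even in $h$ and equals $(2\pi)^{r/2}\delta(x)^{-1/2}$ at $h=0$. Expand it by Taylor's formula, using Lemma~\ref{lem:smooth}. The coefficients were shown to be smooth in \S\ref{sec:4}.
\end{proof}

Consequently
\[
K_N(x,y)=\Bigl(\frac{2\pi}{N}\Bigr)^{r/2}\delta(x)^{1/2}\,p(y)\,\bigl(1+O(N^{-1})\bigr)
\]
uniformly on $\Delta\times\Delta$, so all the non-uniformity near the boundary is carried by the explicit factors in (\ref{eq:gamma}). For fixed $x$ and $y=x$, the $j$th factor equals $N$ if $x_j=0$, and by Stirling's formula it is asymptotic to $(N/(2\pi x_j))^{1/2}$ otherwise. The peak thus has height of order $N^{(n+c)/2}$ when $x$ lies in the interior of a face of codimension $c$.

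\medskip
We end by comparing our proof with the earlier ones. Those of \cite{BGU}, \cite{SD} and \cite{PS} work on $\Delta$ itself, where the phase has logarithmic singularities. They study the phase on each face, and they express $y-x$ through its gradient by inverting a Hessian which blows up on the facets. One must then know that the inverse is smooth up to the corners and that no boundary terms appear, after which the $P_l$ come out of a recursion on functions of two variables. None of these steps occurs above. They are replaced by the domination in Lemma~\ref{lem:smooth} and the inversion in Lemma~\ref{lem:inversion}, and all the $P_l$ appear at once in (\ref{eq:closed}).

The approach of \cite{GW} and \cite{BGW} starts, as ours does, from the product structure on $\CC^d$. It descends to $X$ by means of the stability function and steepest descent along the orbits of the complexified group. Here the descent is the exact identity (\ref{eq:inversion}).

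Our argument does depend on the product form (\ref{eq:kernel}) of the kernel. It proves the theorem of \cite{BGU} in full, but it does not give the extension to arbitrary toric metrics found in \cite{SD} and \cite{PS}.

\end{document}
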